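\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\bh}{\widehat{\beta}}
\newcommand{\bb}{\bar{\beta}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tv}{\tilde{v}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\var}{var}

\title{Quadratic forms in inverses of shrinkage estimators of covariance: a short proof of the theorem of El Karoui and K\"osters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many regularized statistical methods depend on the data through quadratic forms in $(\cS+A)^{-1}$, where $\cS$ is a sample covariance matrix and $A$ is a fixed positive definite matrix. For generalized elliptical data, El Karoui and K\"osters showed that these forms concentrate, that their means are insensitive to the distribution of the data, and that they are close to the same forms in $(\gamma\Sigma+A)^{-1}$.

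We give a short, self-contained proof of these three statements, with no loss in the bounds. It uses no martingale inequality, no separate concentration result for traces and no comparison with Gaussian data. Concentration and invariance come from a single telescoping sum. The deterministic equivalent comes from running the concentration argument with an observation as the test vector.

The companion results for the sample mean and for products of two inverses follow from the same estimates.
\end{abstract}

\section{Introduction}

When the number $p$ of variables is comparable to the number $n$ of observations, the sample covariance matrix $\cS$ is a poor estimate of the population covariance $\Sigma$, and it may be singular. The usual remedy is to add a positive definite matrix $A$ before inverting. Ridge regression, regularized discriminant analysis and regularized portfolio selection all do this. Their performance is governed by quadratic forms in $(\cS+A)^{-1}$ and in $(\cS+A)^{-1}B(\cS+A)^{-1}$.

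El Karoui and K\"osters \cite{EKK} studied these forms for observations $R_iX_i$, where the scalars $R_i$ may have heavy tails and the vectors $X_i$ satisfy only moment conditions on linear and quadratic forms. Their result has three parts, each with its own method.
\begin{enumerate}
\item The form $x'(\cS+A)^{-1}x$ concentrates around its mean. This is the theorem they single out. It rests on Burkholder's inequality \cite{Burk}, through a higher-moment version of the Efron--Stein inequality.
\item The mean depends on little besides the covariances of the $X_i$. This is proved by Lindeberg's method \cite{Lind}.
\item For Gaussian data, the mean is close to that of $x'(\gamma(A)\Sigma+A)^{-1}x$, for an explicit scalar $\gamma(A)$. This uses Azuma's inequality for traces and a five-part replacement lemma.
\end{enumerate}
The first two steps are then repeated for five related forms, and the third for one of them.

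The later treatments known to us also control the fluctuations of a resolvent trace on the way to the deterministic equivalent, or assume concentration of measure. Yaskov's short proof of the Marchenko--Pastur theorem \cite{Yas} starts from a martingale bound for the trace. Louart and Couillet \cite{LC} work with concentrated vectors. Cheng and Montanari \cite{CM} and Cheng \cite{Cheng} interpolate between the sample and population resolvents. Stark and D\"ornemann \cite{SD} combine fluctuation and bias bounds for the Stieltjes transform with an averaging lemma. Louart \cite{Lou} allows unequal covariances and uses the stability of a fixed-point system. These works go beyond \cite{EKK} in other directions, in particular by comparing the resolvent with the solution of the fixed-point equation. We do not pursue that here.

Our aim is to obtain the results of \cite{EKK} with fewer tools. Two observations make this possible. First, the telescoping sum that is needed anyway in step 2 also proves step 1, so martingales can be dropped. Second, the denominator in the rank-1 update formula is itself determined by a quadratic form in $(\cS+A)^{-1}$, evaluated at an observation. The argument of step 1 therefore controls it, and step 3 needs no trace concentration and no Gaussian assumption.

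Several ingredients are borrowed. The proof of Lemma \ref{lem:moment} extends to higher moments Chatterjee's telescoping proof of the Efron--Stein inequality (\cite{Ch08}; see also \cite[Section 2.4]{Mau}). Testing against a power of the centered variable is the device of \cite{Ch07}, from which Tropp \cite{Tropp} derives Rosenthal's inequality for sums. The inequality in the lemma is known; for other approaches see \cite{Burk,BBLM,Pin}. Our invariance step is that of \cite{EKK}, and the expansion \eqref{eq:expansion} is of the classical leave-one-out type \cite{Sil,LC}. Differentiating in $A$ to reach products of two inverses is done in \cite{EKK}, and doing so by Cauchy's formula is done in \cite{Lou}. What we add is the use of the two observations above. A variance bound for the denominators is implicit in \cite[3.3.2]{EKK}, but we have not seen one obtained in this way and used in place of trace concentration.

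Section 2 states the main theorem. Subsections \ref{sub:sum}--\ref{sub:proof} contain its complete proof, and the rest of Section 3 derives the companion results. Section 4 records two statistical consequences, and Section 5 concludes.

\section{Strategy and statement of the main theorem}

\subsection{The model}

Let $X_1,\dots,X_n$ be independent centered vectors in $\mathbb{R}^p$ with covariances $\Sigma_1,\dots,\Sigma_n$. Let $R_1,\dots,R_n$ be deterministic scalars, and let $A\succeq tI$ with $t>0$. No relation between $p$ and $n$ is assumed. A prime denotes the transpose, and $\|\cdot\|$ is the Euclidean or operator norm. We set
\[
z_i=\frac{R_iX_i}{\sqrt n},\qquad C_i=\E z_iz_i'=\frac{R_i^2}{n}\Sigma_i,\qquad \cS=\sum_{i=1}^n z_iz_i',\qquad G=(\cS+A)^{-1}.
\]
As in \cite{EKK}, $b_L$ and $b_{Q_2}$ are numbers such that
\[
\E|X_i'u|^k\le b_L(k;X_i)\quad\text{for }\|u\|=1,\qquad
\var(X_i'MX_i)\le b_{Q_2}(2;X_i)\quad\text{for }0\preceq M\preceq I .
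\]
All our bounds are expressed through
\[
a_i(k)=\frac{R_i^2}{nt}\,b_L(2k;X_i)^{1/k},\qquad
q_i=\frac{R_i^2}{nt}\,b_{Q_2}(2;X_i)^{1/2},\qquad
\sigma_k=\Big(\sum_{i=1}^n (a_i(k)\wedge1)^k\Big)^{1/k}.
\]
For Gaussian data with $\Sigma_i=I$, $R_i=1$, $p\asymp n$ and $t$ fixed, $a_i(k)$ is of order $n^{-1}$, while $q_i$ and $\sigma_2$ are of order $n^{-1/2}$. Below, $K$ is an absolute constant and $c_k$ depends only on $k$; both may change from line to line.

\subsection{Concentration, invariance and the deterministic equivalent}

\begin{theorem}\label{thm:main}
Let $x\in\mathbb{R}^p$ and $f(X)=x'Gx$.
\begin{enumerate}
\item[(a)] For every real $k\ge2$,
\[
\E|f(X)-\E f(X)|^k\le c_k\,(x'A^{-1}x)^k\,(\sigma_2^k+\sigma_k^k).
\]
\item[(b)] If $Y_1,\dots,Y_n$ are independent and centered, with the same covariances as $X_1,\dots,X_n$, then
\[
|\E f(X)-\E f(Y)|\le x'A^{-1}x\,\big(U_0(X)+U_0(Y)\big),\qquad U_0(X)=\sum_{i=1}^n a_i(1)\wedge\big(q_i\,a_i(2)\big),
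\]
where $U_0(Y)$ is computed from the moment bounds of the $Y_i$.
\item[(c)] Let $\bh_i=1/(1+\tr(C_iG))$ and $\Gh=(A+\sum_i\bh_iC_i)^{-1}$. Then
\[
\E\,\big\|\Gh-\E G\big\|\le \frac{K\varepsilon}{t},\qquad
\varepsilon=\sum_{i=1}^n a_i(2)\big((q_i\wedge1)+\sigma_2\big).
\]
\end{enumerate}
\end{theorem}

For $\|x\|=1$ we have $x'A^{-1}x\le1/t$, and the bound in (a) is at most
\[
\frac{c_k}{t^{2k}}\left[\Big(\sum_{i=1}^n \frac{R_i^4}{n^2}b_L(4;X_i)\wedge t^2\Big)^{k/2}+\sum_{i=1}^n \frac{R_i^{2k}}{n^k}b_L(2k;X_i)\wedge t^k\right].
\]
This is the theorem announced in Subsection 2.2 of \cite{EKK} and proved in 3.3.1 there. Like that theorem, (a) does not involve $b_{Q_2}$. Part (b) is the invariance theorem of \cite[3.3.1]{EKK}, with the same constant. When all the $\Sigma_i$ equal $\Sigma$,
\begin{equation}\label{eq:gamma}
\Gh=(A+\gamma(A)\Sigma)^{-1},\qquad \gamma(A)=\frac1n\sum_{i=1}^n\frac{R_i^2}{1+R_i^2\tr(\Sigma G)/n}\,.
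\end{equation}
So (c) is a finite-sample form of the deterministic equivalent of \cite[3.5]{EKK}, valid for non-Gaussian data and unequal covariances. We match the hypotheses in Subsection \ref{sub:heur}.

\paragraph{General strategy} We write $f(X)-f(Y)$ as a sum of $n$ terms by replacing one observation at a time. Taking expectations gives (b). Multiplying first by a power of $f(X)-\E f(X)$, with $Y$ a copy of $X$, gives (a). For (c), we take expectations in $I=GA+G\cS$, after showing that the leverage scores $z_i'Gz_i$ are nearly constant.

\section{Results and proofs}

\paragraph{Notations} We write $\|\cdot\|_k$ for the norm in $L^k$. The symbols $\E_i$ and $\|\cdot\|_{i,k}$ denote the expectation and the $L^k$ norm in $X_i$ alone, the other variables being held fixed.

\subsection{One telescoping sum}\label{sub:sum}

Let $F$ be a bounded measurable real function of $n$ vectors. For each $i$, write $F=F_i+D_i$, where $F_i$ is measurable and does not depend on the $i$-th argument. Take $Y$ independent of $X$ and let $Z^i=(Y_1,\dots,Y_i,X_{i+1},\dots,X_n)$. Then
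\begin{equation}\label{eq:sum}
F(X)-F(Y)=\sum_{i=1}^n\Delta_i,\qquad \Delta_i=F(Z^{i-1})-F(Z^i)=D_i(Z^{i-1})-D_i(Z^i).
\end{equation}

\begin{lemma}\label{lem:moment}
Let $k\ge2$. Suppose that for $m\in\{2,k\}$ there are numbers $d_i(m)$ such that $\|D_i\|_{i,m}\le d_i(m)$, whatever the values of the other arguments. Let $s_m=(\sum_i d_i(m)^m)^{1/m}$. Then
\[
\|F(X)-\E F(X)\|_k\le c_k(s_2+s_k).
\]
\end{lemma}

\begin{proof}
Let $W=F(X)-\E F(X)$, $W_i=W-D_i(X)$, $N=\|W\|_k$ and $\psi(u)=|u|^{k-2}u$. Let $Y$ be an independent copy of $X$. Exchanging $X_i$ and $Y_i$ changes the sign of $\Delta_i$ and leaves $W_i$ unchanged, so $\E[\psi(W_i)\Delta_i]=0$. Hence, by \eqref{eq:sum},
\[
N^k=\E\big[\psi(W)(F(X)-F(Y))\big]=\sum_{i=1}^n\E\big[(\psi(W)-\psi(W_i))\Delta_i\big].
\]
By the mean value theorem, $|\psi(W)-\psi(W_i)|\le c_k(|W_i|^{k-2}|D_i(X)|+|D_i(X)|^{k-1})$. Integrate first in $(X_i,Y_i)$. In this integral $W_i$ is constant and $\Delta_i$ has $L^m$ norm at most $2d_i(m)$, so H\"older's inequality gives
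\[
N^k\le c_k\sum_{i=1}^n\big(d_i(2)^2\,\E|W_i|^{k-2}+d_i(k)^k\big).
\]
We may assume $N>s_k$. Then $\|W_i\|_k\le N+d_i(k)\le2N$, so the right side is at most $c_k(s_2^2+s_k^2)N^{k-2}$. Divide by $N^{k-2}$.
\end{proof}

Some bound of this kind is unavoidable. For $p=1$ and $A=t\to\infty$, Theorem \ref{thm:main}(a) turns into Rosenthal's inequality for $\sum_i(z_i^2-\E z_i^2)$.

\subsection{Setup: the effect of one observation}\label{sub:one}

Fix all observations except the $i$-th at arbitrary values, and let $G_i=(\cS-z_iz_i'+A)^{-1}$. The rank-1 update formula reads
\begin{equation}\label{eq:SM}
G_i-G=\beta_iG_iz_iz_i'G_i,\qquad Gz_i=\beta_iG_iz_i,\qquad \beta_i=\frac1{1+z_i'G_iz_i}=1-z_i'Gz_i .
\end{equation}
We have $0\preceq G\preceq G_i\preceq A^{-1}\preceq I/t$. So for any $x$ that does not depend on $X_i$, the definition of $b_L$ gives
\begin{align}
\|(z_i'G_ix)^2\|_{i,k}&\le t\,a_i(k)\,\|G_ix\|^2\le a_i(k)\,x'G_ix,\label{eq:lin}\\
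\|x'(G_i-G)x\|_{i,k}&\le (a_i(k)\wedge1)\,x'G_ix .\label{eq:inc}
\end{align}
Let $\tau_i=1/(1+\tr(C_iG_i))$, which does not depend on $X_i$. On $[0,\infty)$ the map $s\mapsto1/(1+s)$ is 1-Lipschitz with values in $[0,1]$. So the definition of $b_{Q_2}$, with $M=tG_i$, gives
\begin{equation}\label{eq:quad}
|\beta_i-\tau_i|\le1,\qquad \|\beta_i-\tau_i\|_{i,2}\le q_i\wedge1 .
\end{equation}
Finally, for any scalar random variable $\theta$, H\"older's inequality applied to $\E_i[\theta(z_i'u)(z_i'\tilde u)]$ for unit vectors $u,\tilde u$ gives
\begin{equation}\label{eq:CS}
\|\E_i[\theta z_iz_i']\|\le t\,a_i(2)\,\|\theta\|_{i,2}.\qquad\text{In particular, }\ \|C_i\|\le t\,a_i(2).
\end{equation}

\subsection{On quadratic forms in $(\cS+A)^{-1}$: proof of Theorem \ref{thm:main}}\label{sub:proof}

\noindent$\bullet$ \textbf{Concentration.} Apply Lemma \ref{lem:moment} to $F=x'Gx$ and $F_i=x'G_ix$. By \eqref{eq:inc} we may take $d_i(m)=(a_i(m)\wedge1)\,x'A^{-1}x$. This proves (a).

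\medskip
\noindent$\bullet$ \textbf{Invariance.} Take expectations in \eqref{eq:sum}, with $D_i=-\beta_i(z_i'G_ix)^2$. The two terms of $\Delta_i$ have the same $G_i$ and the same $\tau_i$. If $\beta_i$ were replaced by $\tau_i$, both would have conditional mean $-\tau_i\,x'G_iC_iG_ix$, and they would cancel. By \eqref{eq:lin} and \eqref{eq:quad}, this replacement costs at most
\[
\E_i\big[|\beta_i-\tau_i|\,(z_i'G_ix)^2\big]\le\big(a_i(1)\wedge q_ia_i(2)\big)\,x'A^{-1}x
\]
for $X_i$, and similarly for $Y_i$. This proves (b).

\medskip
\noindent$\bullet$ \textbf{The deterministic equivalent.} Let $\bb_i=\E\beta_i$ and $e_i=(q_i\wedge1)+\sigma_2$. We first show that
\begin{equation}\label{eq:beta}
\|\beta_i-\bb_i\|_2\le Ke_i,\qquad \|\bh_i-\bb_i\|_2\le Ke_i .
\end{equation}
Apply Lemma \ref{lem:moment}, with $k=2$, to $F=\beta_i=1-z_i'Gz_i$. For $j\ne i$, take $F_j=1-z_i'G_jz_i$. The vector $z_i$ does not depend on $X_j$, and $z_i'G_jz_i\le1$ because $G_j^{-1}\succeq z_iz_i'$. So \eqref{eq:inc}, for the index $j$ and $x=z_i$, gives $d_j(2)=a_j(2)\wedge1$. For $j=i$, take $F_i=\tau_i$, so that $d_i(2)=q_i\wedge1$ by \eqref{eq:quad}. This proves the first bound.

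Next, $G_i-G$ has rank at most one and norm at most $1/t$. Hence $|\bh_i-\tau_i|\le1\wedge(\|C_i\|/t)\le\sigma_2$. Together with \eqref{eq:quad}, this gives the second bound.

By \eqref{eq:SM}, $I=GA+\sum_i\beta_iG_iz_iz_i'$. Take expectations and use $\E[G_iz_iz_i']=\E[G_i]C_i$ to get
\begin{equation}\label{eq:expansion}
\E[G]\,\Gh^{-1}-I=\sum_{i=1}^n\Big\{(\bh_i-\bb_i)\,\E[G]\,C_i-\bb_i\,\E[G_i-G]\,C_i-\E\big[(\beta_i-\bb_i)G_iz_iz_i'\big]\Big\}.
\end{equation}
By \eqref{eq:SM} and \eqref{eq:CS} with $\theta=\beta_i$, we have $\|\E[G_i-G]\|\le(a_i(2)\wedge1)/t\le\sigma_2/t$. Using \eqref{eq:CS} again, the three terms in braces have norms at most
\[
a_i(2)\,|\bh_i-\bb_i|,\qquad a_i(2)\,\sigma_2,\qquad a_i(2)\,\|\beta_i-\bb_i\|_2 .
\]
By \eqref{eq:beta}, the expected norm of \eqref{eq:expansion} is at most $K\varepsilon$. Multiplying on the right by $\Gh$, whose norm is at most $1/t$, proves (c). \qed

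\medskip
With $\bb_i$ in place of $\bh_i$, the first term in braces disappears. So the nonrandom matrix $(A+\sum_i\bb_iC_i)^{-1}$ is also within $K\varepsilon/t$ of $\E G$.

\subsection{Forms involving the sample mean, and forms in $GBG$}

The remaining five forms of \cite{EKK} can be treated together. Call a vector $v$ \emph{admissible} in either of two cases:
\begin{itemize}
\item $v=\sum_j\alpha_jz_j$, where $\alpha$ is deterministic and $\|\alpha\|\le1$;
\item $v$ is deterministic and $v'A^{-1}v\le1$, in which case we set $\alpha=0$.
\end{itemize}
The sample mean of the $R_jX_j$ corresponds to $\alpha_j=n^{-1/2}$. In both cases $v'Gv\le1$; in the first, this is because $\|G^{1/2}\cS G^{1/2}\|\le1$. Setting $z_i=0$ shows that $v_i=v-\alpha_iz_i$ satisfies $v_i'G_iv_i\le1$.

For admissible $v,\tv$ with coefficients $\alpha,\ta$, let $\ell_i=(|\alpha_i|+|\ta_i|)\,a_i(1)^{1/2}+a_i(2)$ and
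\begin{align*}
V&=\sum_{i=1}^n\big(|\alpha_i\ta_i|\,q_i+\ell_i\big)^2\wedge1,\\
U(X)&=\sum_{i=1}^n\Big[\big(|\alpha_i|+a_i(1)^{1/2}\big)\big(|\ta_i|+a_i(1)^{1/2}\big)\Big]\wedge\Big[q_i\big(|\alpha_i\ta_i|+\ell_i\big)\Big].
\end{align*}

\begin{theorem}\label{thm:ext}
Let $v,\tv$ be admissible, let $Y$ be as in Theorem \ref{thm:main}(b), let $B\succeq0$ be deterministic, and set $b=\|A^{-1/2}BA^{-1/2}\|$.
\begin{enumerate}
\item[(i)] For $F=v'G\tv$, we have $\var F\le KV$ and $|\E F(X)-\E F(Y)|\le U(X)+U(Y)$.
\item[(ii)] For $H=v'GBG\tv$, we have $\var H\le Kb^2V$ and $|\E H(X)-\E H(Y)|\le Kb\,(U(X)+U(Y))$.
\item[(iii)] With $\widehat B=B+\sum_i\bh_i^{\,2}\tr(C_iGBG)\,C_i$, we have $\E\|\Gh\widehat B\Gh-\E[GBG]\|\le Kb\varepsilon/t$.
\end{enumerate}
\end{theorem}

Taking zero, one or two of the vectors to be random, and rescaling the deterministic ones, gives the variance and invariance bounds of \cite[3.3.2--3.4.3]{EKK}. For the comparison, note that $2|\alpha_i|a_i(1)^{1/2}\le\alpha_i^2+a_i(1)$. Also, \cite{EKK} adopts the convention $a_i(1)\le a_i(2)$, under which the $i$-th term of $U(X)$ is at most $(q_i\wedge1)(|\alpha_i\ta_i|+\ell_i)$.

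\begin{proof}
$\bullet$ \textbf{One inverse.} Let $\zeta_i=z_i'G_iv_i$, $\tilde\zeta_i=z_i'G_i\tv_i$ and $P_i=(\alpha_i-\zeta_i)(\ta_i-\tilde\zeta_i)$. Expanding with \eqref{eq:SM} gives
\[
F=v_i'G_i\tv_i+\alpha_i\ta_i-\beta_iP_i .
\]
By \eqref{eq:lin}, $\|\zeta_i^2\|_{i,k}\le a_i(k)$, and likewise for $\tilde\zeta_i$. Hence
\[
\|P_i-\alpha_i\ta_i\|_{i,2}\le\ell_i,\qquad \|P_i\|_{i,1}\le\big(|\alpha_i|+a_i(1)^{1/2}\big)\big(|\ta_i|+a_i(1)^{1/2}\big).
\]
Take $F_i=v_i'G_i\tv_i+(1-\tau_i)\alpha_i\ta_i$. Then $|D_i|\le|F|+|F_i|\le3$ and
\[
D_i=(\tau_i-\beta_i)\alpha_i\ta_i-\beta_i(P_i-\alpha_i\ta_i),
\]
so Lemma \ref{lem:moment} gives the variance bound.

For invariance, $\E_i[\tau_iP_i]$ depends on the law of $X_i$ only through its mean and covariance. Replacing $\beta_i$ by $\tau_i$ in \eqref{eq:sum} costs at most $\|P_i\|_{i,1}\wedge(q_i\|P_i\|_{i,2})$, and similarly for $Y_i$. This proves (i).

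\medskip
\noindent$\bullet$ \textbf{A complex shrinkage target.} We may assume $b>0$. Replace $A$ by $A+wB$, where $w\in\mathbb{C}$ and $|w|\le\rho=1/(2b)$. Write $G(w)$, $\beta_i(w)$, and so on for the resulting objects. We have
\[
G(w)=G^{1/2}(I+wT)^{-1}G^{1/2},\qquad T=G^{1/2}BG^{1/2},\qquad 0\preceq T\preceq bI .
\]
The matrix $(I+wT)^{-1}$ has a real orthonormal eigenbasis, and its eigenvalues have positive real part and modulus at most 2. So for real $u,\tilde u$,
\begin{equation}\label{eq:complex}
\begin{gathered}
\|G(w)\|\le 2/t,\qquad t\|G(w)u\|^2\le4\,u'Gu,\\
|u'G(w)\tilde u|^2\le4\,(u'Gu)(\tilde u'G\tilde u),\qquad \operatorname{Re}\,u'G(w)u\ge0,
\end{gathered}
\end{equation}
and the same holds for $G_i(w)$. We check that each estimate used so far survives up to an absolute factor. The quantities $x'G_ix$ on the right-hand sides keep their values at $w=0$.
\begin{itemize}
\item The numbers $z_i'G_i(w)z_i$, $\tr(C_iG_i(w))$ and $\tr(C_iG(w))$ lie in the closed right half-plane. There $s\mapsto1/(1+s)$ is 1-Lipschitz, has modulus at most 1 and has positive real part. So $\beta_i(w)$, $\tau_i(w)$ and $\bh_i(w)$ have modulus at most 1, and the algebraic identities \eqref{eq:SM} remain true.
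\item The Hermitian part of $A+wB+\sum_i\bh_i(w)C_i$ is at least $A/2$, so $\|\Gh(w)\|\le2/t$.
\item For complex $u$, $|z_i'u|^2=(z_i'\operatorname{Re}u)^2+(z_i'\operatorname{Im}u)^2$. So by \eqref{eq:complex}, the bounds \eqref{eq:lin} and \eqref{eq:inc} hold with a factor 4. Also $\|G_i(w)-G(w)\|\le4/t$, and $|v'G(w)\tv|$ and $|v_i'G_i(w)\tv_i|$ are at most 2.
\item The real and imaginary parts of $G_i(w)$ are each a difference of two positive semidefinite matrices of norm at most $2/t$. So \eqref{eq:quad} holds with a factor 8.
\item Both \eqref{eq:CS} and Lemma \ref{lem:moment} apply to real and imaginary parts separately.
\end{itemize}
The proofs of (i) and of Theorem \ref{thm:main}(c) use nothing else. Hence their conclusions hold for $v'G(w)\tv$, $G(w)$ and $\Gh(w)$, up to an absolute factor, uniformly in $|w|\le\rho$.

\medskip
\noindent$\bullet$ \textbf{Two inverses.} The matrices $G(w)$ and $\Gh(w)$ are rational in $w$, with no pole in $|w|\le\rho$. Their derivatives at $0$ are $-GBG$ and $-\Gh\widehat B\Gh$. By Cauchy's formula, these derivatives are the averages of $G(w)/w$ and $\Gh(w)/w$ over the circle $|w|=\rho$. By Fubini's theorem and the triangle inequality, the bounds on the standard deviation, on the difference of means and on the expected norm pass to the derivatives with a factor $1/\rho=2b$. This proves (ii) and (iii).
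\end{proof}

\subsection{Recovering the two heuristics}\label{sub:heur}

Suppose now that all the $\Sigma_i$ equal $\Sigma$. Then $\Gh$ is given by \eqref{eq:gamma}, and $\widehat B=B+\xi(A,B)\Sigma$ with
\[
\xi(A,B)=\Big[\frac1n\sum_{i=1}^n\frac{R_i^4}{(1+R_i^2\tr(\Sigma G)/n)^2}\Big]\,\frac1n\tr(\Sigma GBG).
\]
Let $r_i=R_i^2\|\Sigma\|/n$ and $\delta=\sum_i r_i(1\wedge\sqrt n\,r_i)$. We write $|r|_1$ and $|r|_2$ for the $\ell_1$ and $\ell_2$ norms of $r$.

\begin{corollary}\label{cor}
Let $t$ be fixed and $\|x\|=1$. Suppose that $|r|_1=O(1)$ and that, uniformly in $i$, $b_L(4;X_i)=O(\|\Sigma\|^2)$ and $b_{Q_2}(2;X_i)=O(n\|\Sigma\|^2)$. Then
\begin{align*}
\E\big[x'Gx-x'\Gh x\big]&=O(\delta),\\
\E\big[x'GBGx-x'\Gh\,(B+\xi(A,B)\Sigma)\,\Gh x\big]&=O(\|B\|\,\delta).
\end{align*}
The same bounds hold for the expected absolute values, with $\delta+n^{-1/2}$ in place of $\delta$.
\end{corollary}

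Gaussian data with $p/n$ bounded satisfy the moment conditions, with $b_L(4;X_i)=3\|\Sigma\|^2$ and $b_{Q_2}(2;X_i)=2p\|\Sigma\|^2$. The two propositions of \cite[3.5]{EKK} assume $|r|_1=O(1)$ together with $\delta\to0$ or $\|B\|\delta\to0$, respectively. Both are therefore contained in the corollary.

\begin{proof}
We have $a_i(2)=O(r_i)$, $q_i=O(\sqrt n\,r_i)$ and $\sigma_2=O(|r|_2)$, so $\varepsilon=O(\delta+|r|_1|r|_2)$. Write $r=r^\flat+r^\sharp$, where $r^\sharp$ keeps the entries larger than $n^{-1/2}$. Then $\delta=\sqrt n\,|r^\flat|_2^2+|r^\sharp|_1$. Since $|r^\flat|_1\le\sqrt n\,|r^\flat|_2$ and $|r^\sharp|_2\le|r^\sharp|_1$,
\[
|r|_1|r|_2\le|r^\flat|_1|r^\flat|_2+2|r|_1|r^\sharp|_1\le(1+2|r|_1)\,\delta,\qquad |r|_2\le2\delta+n^{-1/2}.
\]
Thus $\varepsilon=O(\delta)$, and Theorems \ref{thm:main}(c) and \ref{thm:ext}(iii) give the two displayed bounds, as $b\le\|B\|/t$. For the last claim, add the standard deviations from Theorems \ref{thm:main}(a) and \ref{thm:ext}(ii). These are $O(\sigma_2)$ and $O(\|B\|\sigma_2)$.
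\end{proof}

\section{Relevance to statistical problems}

\paragraph{Heavy-tailed scales} Suppose that the $R_i$ are random, independent of the $X_i$ and identically distributed, with a fixed law having a finite second moment. They may depend on each other. If $\|\Sigma\|$ is bounded, then $\E|r|_1=O(1)$, and $\E\delta\to0$ by dominated convergence. Assume the moment conditions of Corollary \ref{cor} and that $\|B\|$ is bounded. Conditioning on the $R_i$ then shows that both approximations hold in probability.

\paragraph{The damping factor} By \eqref{eq:CS} and \eqref{eq:beta},
\[
\|\Sigma\|\;\E\Big|\gamma(A)-\frac1n\sum_{i=1}^nR_i^2\,(1-z_i'Gz_i)\Big|\le Kt\varepsilon .
\]
So $\gamma(A)$ is approximately the average of the $R_i^2$, each discounted by the leverage of its observation. This gives an error bound for the leverage-based approximation sketched in \cite[4.1]{EKK}. It also shows where the geometry of the data enters: two laws for $R_i$ with the same second moment give the same population covariance, but in general different damping factors.

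\section{Conclusion}

The concentration, invariance and deterministic equivalent of \cite{EKK} follow from the rank-1 update formula, one telescoping sum and H\"older's inequality. Cauchy's formula carries the same bounds to products of two inverses. We have not revisited the other parts of that paper, such as the log-normal moment bounds, the Gaussian means of the forms in the sample mean, the refined rates under extra spectral assumptions, and the appendix on Stieltjes transforms.

\end{document}
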